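\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf j}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\jb}{\bar\jmath}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Per}{Per}

\title{Rearrangement inequalities for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

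\begin{document}
\maketitle

\begin{abstract}
We prove that symmetric decreasing rearrangement of an attractive electrostatic potential does not raise the ground state energy of the Dirac operator in $\R^3$. This holds for every potential vanishing at infinity whose norm in $L^{3,\infty}+L^\infty$ is below a universal constant, whatever its shape and profile. In this range the ball is therefore the optimal well of given depth and volume. For a class of profiles which reaches the critical coupling, no smallness is needed.
\end{abstract}

\section{Introduction and main results}

\emph{Symmetrization} is the usual way of reducing a sharp form of the uncertainty principle to an ordinary differential equation. If $V\ge0$ vanishes at infinity and $V^*$ is its symmetric decreasing rearrangement, then
\begin{equation}\label{schr}
\inf\operatorname{spec}(-\Delta-V)\ \ge\ \inf\operatorname{spec}(-\Delta-V^*)\,.
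\end{equation}
The same is true with $\sqrt{1-\Delta}$ in place of $-\Delta$ (see \cite{LL}). In both cases one begins by replacing the wave function by its modulus.

For the Dirac operator $H_0=-i\,\boldsymbol\alpha\cdot\nabla+\beta$, a lower bound $\lambda$ on the ground state energy of $H_0-V$ takes the form of a Hardy-like inequality,
\begin{equation}\label{H}
\int_{\R^3}\Big(\frac{|\bsig\cdot\nabla\varphi|^2}{1+\lambda+V}+(1-\lambda)\,|\varphi|^2\Big)dx\ \ge\ \int_{\R^3}V\,|\varphi|^2\,dx\qquad\forall\,\varphi\in C_0^\infty(\R^3,\C^2)\,,
\end{equation}
where $\bsig$ denotes the Pauli matrices. We call $\lambda_1(V)$ the largest $\lambda\in(-1,1]$ for which \eqref{H} holds. Whenever the min-max principle of \cite{DES} applies, this is the lowest eigenvalue in the gap, or $1$ if there is none.

The proof of \eqref{schr} breaks down here at its first step, because $\bsig\cdot\nabla\varphi$ may vanish on an open set where $|\varphi|$ is not constant. Moreover $V$ enters the kinetic term. The following sharp cases of \eqref{H} are known.

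\begin{theorem}[\cite{DES,DELV,AQ}]\label{known}
Let $0<\nu\le1$. Inequality \eqref{H} holds with $\lambda=\sqrt{1-\nu^2}$ if $V=\nu/|x|$, and more generally if $V=\mu*|x|^{-1}$ for a nonnegative measure $\mu$ of mass $\nu$.
\end{theorem}

The first statement is due to Dolbeault, Esteban and S\'er\'e. Dolbeault, Esteban, Loss and Vega \cite{DELV} gave a direct proof, which produces many other radial potentials from an auxiliary function $m$. The second statement was conjectured by Esteban, Lewin and S\'er\'e \cite{ELS} and recently proved by Ammari and Qiu \cite{AQ}, through a resolvent estimate with two Coulomb weights. The minimization of $\lambda_1$ under an $L^p$ constraint is studied in \cite{DGPV}, where the symmetry of the optimizers is left open. We know of no analogue of \eqref{schr} for $H_0$ in the literature.

Our purpose is to prove one. A \emph{profile} is a nonincreasing, right-continuous function $W:(0,\infty)\to[0,\infty)$ which tends to $0$ at infinity and such that $W(|x|)$ is locally integrable. We write $V\prec W$ if $V\ge0$ and
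\[
\int_E V\,dx\ \le\ \int_{B_r}W(|x|)\,dx\qquad\text{whenever }|E|=|B_r|\,.
\]
In particular $V\prec V^*$.

\begin{theorem}\label{main}
There is a universal constant $\eps_0>0$ with the following property. If $W$ is a profile such that $W(r)\le\eps_0\,(1+1/r)$, then $\lambda_1(V)\ge\lambda_1(W)$ for all $V\prec W$. In particular,
\[
\lambda_1(V)\ \ge\ \lambda_1(V^*)
\]
for every $V\ge0$ vanishing at infinity with $V^*(r)\le\eps_0\,(1+1/r)$.
\end{theorem}

No regularity and no geometric condition is required, and Coulomb singularities are allowed. Let us restore the speed of light $c$. If $V^*\le K(1+1/r)$, the theorem says that \eqref{schr} holds for the Dirac operator, with no error term, as soon as $c\ge\max(1,K/\eps_0)$.

\begin{corollary}
{\rm(i)} If $|\Omega|=|B_R|$ and $0<v\le\eps_0(1+1/R)$, then $\lambda_1(v\,1_\Omega)\ge\lambda_1(v\,1_{B_R})$.

{\rm(ii)} If $Y\le1/r$ is any profile, for instance a screened Coulomb potential, and $\mu\ge0$ has mass $\nu\le\eps_0$, then $\lambda_1(\mu*Y)\ge\lambda_1(\nu\,Y)$.
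\end{corollary}

For (ii), note that $\mu*Y\prec\nu\,Y$. Our second result concerns strong potentials. Set
\begin{equation}\label{Um}
U[m]:=\frac{m'+2m/r+1-m^2}{1+m^2}\,,
\end{equation}
which is $W^{+,m}/r$ in the notation of \cite{DELV}.

\begin{theorem}\label{steep}
Let $m\in C^1(0,\infty)$ be such that $0\le m\le1$ and $m(r)/r$ is nonincreasing. Let $\lambda\in(-1,1]$ and let $W$ be a profile with $\lambda+W\le U[m]$. Then \eqref{H} holds for every $V\prec W$.
\end{theorem}

This is sharp when $m$ is the quotient of the two radial components of the ground state of $W$. Constant functions $m$ give $U[m]=\sqrt{1-\nu^2}+\nu/r$, so Theorem~\ref{known} is a special case.

Two limitations should be stated. We do not compute $\eps_0$. We also do not know whether $\lambda_1(V)\ge\lambda_1(V^*)$ holds for all strong potentials, so the symmetry question of \cite{DGPV} is not settled here.

The proofs do not rearrange spinors. We replace the top of the profile by an explicit \emph{core}, which grows until the inequality becomes trivial, and we follow the worst potential along the way. The model for this deformation is partial balayage in potential theory \cite{GS}. Its monotonicity follows from an estimate on the density of an eigenfunction in the core. That estimate combines the level set method of Talenti \cite{T} with the refined Kato inequality for spinors, as used by Hijazi \cite{Hi} and by Frank and Loss \cite{FL}. For Theorem~\ref{main} the Kato inequality is strict even on radial solutions, and the main difficulty is to recover its remainder exactly.

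Section~\ref{S2} contains the deformation and the identities on level sets. Theorem~\ref{steep} is proved in Section~\ref{S3} and Theorem~\ref{main} in Section~\ref{S4}. Two appendices deal with Bessel functions and with sets of small isoperimetric deficit.

\section{Reduction to an estimate in the core}\label{S2}

\subsection{Radial solutions}

Write $\D=\bsig\cdot\nabla$ and $U=\lambda+V$. The four-spinor $\psi=(\varphi,i\eta)$ solves $(H_0-V)\psi=\lambda\psi$ if and only if
\begin{equation}\label{sys}
\D\varphi=-(U+1)\,\eta\,,\qquad \D\eta=(U-1)\,\varphi\,.
\end{equation}
Let $\varphi=f(r)\,\omega$ and $\eta=g(r)\,(\bsig\cdot x/r)\,\omega$, with a unit vector $\omega\in\C^2$. Then \eqref{sys} reads $f'=-(U+1)g$, $g'+2g/r=(U-1)f$, and $m=g/f$ solves $U[m]=U$. We set
\[
\rho_0^2=f^2+g^2,\quad s_0=\frac{m^2}{1+m^2}\,,\quad j_0=\frac m{1+m^2}\,,\quad\gamma=1-2s_0\,,\quad \ell_0=-\frac{\rho_0'}{\rho_0}=2j_0+\frac{2s_0}r\,.
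\]
Two families $(m_\tau,U_\tau)_{\tau\ge0}$ will serve as cores:
\begin{itemize}
\item \emph{linear cores}, for which $m_\tau(r)=\tau r$ and $U_\tau(r)=(3\tau+2)/(1+\tau^2r^2)-1$;
\item \emph{flat cores}, for which $U_\tau\equiv1+\tau$ and $m_\tau$ is the solution vanishing at $0$, up to its first pole.
\end{itemize}
In both cases $U_\tau$ is nonincreasing in $r$, and $U_\tau\equiv1$ for $\tau=0$. From now on $\rho_0,s_0,j_0,\gamma,\ell_0$ refer to $m_\tau$. Let $I=\partial_\tau\arctan m_\tau$. Differentiating \eqref{Um} in $\tau$ gives
\begin{equation}\label{I}
I'+(2/r-2\ell_0)\,I=\partial_\tau U_\tau\,,\qquad I(0)=0\,,
\end{equation}
and $I>0$ for $r>0$.

Suppose that $\tilde W$ is a bounded profile with $\lambda+\tilde W=U_\tau$ on $(0,R)$, that $V\prec\tilde W$, and that $\psi\ne0$ is an $L^2$ solution of \eqref{sys}. Then $\psi\in W^{1,p}$ for $2\le p<\infty$, so $\rho=|\psi|$ is continuous and tends to $0$ at infinity. We say that $\psi$ is \emph{aligned} if
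\begin{equation}\label{align}
\int V\rho^2\,dx=\int\tilde W\,\rho^{*2}\,dx\,.
\end{equation}
The pair $(\tau,R)$ is called \emph{good} if every aligned solution satisfies $\rho^*(R)>0$ and
\begin{equation}\label{good}
\int_0^R I\,t^2\rho^{*2}\,(\ell-\ell_0)\,dt\ \le\ 0\,,\qquad\text{where }\ \ell=-(\log\rho^*)'\,.
\end{equation}
By \eqref{I}, Inequality \eqref{good} is the same as
\begin{equation}\label{good2}
\int_0^R\partial_\tau U_\tau\,\rho^{*2}\,t^2\,dt\ \le\ I(R)\,R^2\rho^*(R)^2\,.
\end{equation}

We shall use Ryff's theorem \cite{BS}: there is a function $t(x)$ on $\{\rho>0\}$, distributed like $|x|$ on $\{\rho^*>0\}$, such that $\rho=\rho^*\circ t$. Extended by zero, $\tilde W\circ t$ satisfies $\tilde W\circ t\prec\tilde W$. Hence \eqref{align} means that $V$ maximizes $\int V\rho^2$ among all $V\prec\tilde W$.

\subsection{The deformation}

\begin{proposition}\label{sweep}
Fix one of the two families. Let $|\lambda|<1$, $\delta>0$, and let $W$ be a bounded profile. Let $\tau:(0,R_1]\to[0,\infty)$ be locally Lipschitz, right differentiable and nonincreasing, with $R_1$ as its only zero. Assume that $m(r)=m_{\tau(r)}(r)$ satisfies $U[m]\ge\lambda+W+\delta$ on $(0,R_1)$, and that $(\tau(R),R)$ is good for all $R<R_1$. Then \eqref{H} holds for every $V\prec W$.
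\end{proposition}

\begin{proof}
All derivatives are taken from the right. By \eqref{Um},
\begin{equation}\label{tau}
U[m](R)=U_{\tau(R)}(R)+I(R)\,\tau'(R)\ \le\ U_{\tau(R)}(R)\,.
\end{equation}
Define $W_R=U_{\tau(R)}-\lambda$ on $(0,R)$ and $W_R=W$ on $[R,\infty)$. By \eqref{tau} this is a profile, and $W_R\ge W$ for small $R$. Let $G=(H_0-\lambda)^{-1}$. We denote by $\kappa(V)$ the top of the spectrum of the compact operator $\sqrt V\,G\sqrt V$, and set $\kappa_R=\sup\{\kappa(V):V\prec W_R\}$.

\medskip\noindent\emph{Step 1: $\kappa(V)\le1$ implies \eqref{H}.}
Given $\varphi$, let $\psi=(\varphi,-i\D\varphi/(1+\lambda+V))$. Then $(H_0-\lambda-V)\psi=(F,0)$ with $F\in H^{-1}$, and $(\varphi,F)$ is the difference of the two sides of \eqref{H}. Using $GV\psi=\psi-G(F,0)$ twice, we find
\[
(V\psi,GV\psi)-\int V|\psi|^2=-(\varphi,F)+(1+\lambda)\big(F,(-\Delta+1-\lambda^2)^{-1}F\big)\,.
\]
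The left side is nonpositive, so $(\varphi,F)\ge0$. It remains to show that $\kappa_R\le1$ for all $R$.

\medskip\noindent\emph{Step 2: a critical potential.}
As $R'\to R$, we have $W_{R'}\prec(1+o(1))W_R$ and conversely. Since $\kappa$ is homogeneous, $\kappa_R$ is continuous. Also $W_{R_1}\le1-\lambda$ and $G\le(1-\lambda)^{-1}$, so $\kappa_{R_1}\le1$. If our claim fails, there is a largest $R$ with $\kappa_R=1$, and $\kappa_{R'}<1$ for $R'>R$.

Take $V_n\prec W_R$ with $\kappa(V_n)\to1$, and solutions of $(H_0-\lambda)\psi_n=V_n\psi_n/\kappa(V_n)$ with $\|\psi_n\|_2=1$. They are bounded in $W^{1,p}$ for $2\le p<\infty$, and $\int V_n|\psi_n|^2\ge c>0$ because $G$ is bounded. For every $a>0$,
\[
\int V_n|\psi_n|^2\le a+\|\psi_n\|_\infty^2\int(W_R-a)_+\,dx\,,
\]
so $\|\psi_n\|_\infty$ stays away from $0$. After translations and extraction, $V_n$ converges weakly-$*$ to some $V\prec W_R$ and $\psi_n$ converges locally uniformly to some $\psi\ne0$, with $\psi=GV\psi$. This excludes $R=R_1$: in that case $V\psi$ would be an eigenvector of $G$ for the eigenvalue $(1-\lambda)^{-1}$.

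Let $\kappa(V')\le1$. Expanding $(V'\psi,GV'\psi)\le\int V'\rho^2$ around $V$ gives
\begin{equation}\label{first}
\int(V'-V)\,\rho^2\,dx\ \le\ C\,\|V'-V\|_\infty^2\,.
\end{equation}
The class $\{V'\prec W_R\}$ is convex, so $\psi$ is aligned with $\tilde W=W_R$.

\medskip\noindent\emph{Step 3: enlarging the core.}
Let $D=U_{\tau(R)}(R)-\lambda-W(R)>0$. As $h\to0^+$, uniformly in $r$,
\[
\int_0^r(W_{R+h}-W_R)\,t^2dt=h\,\tau'(R)\int_0^{\min(r,R)}\!\partial_\tau U_\tau\,t^2dt+DR^2\min\{h,(r-R)_+\}+o(h)\min(r^3,1)\,.
\]
The first two terms on the right are concave in $h$ and vanish at $h=0$. Therefore, uniformly in $\zeta\in(0,1)$,
\[
V':=\frac{(1-\zeta)\,V+\zeta\,W_{R+h}\circ t}{1+\zeta\,o(h)}\ \prec\ W_{R+\zeta h}\,.
\]
Insert $V'$ in \eqref{first}, divide by $\zeta$ and let $\zeta\to0$. This gives $\int(W_{R+h}-W_R)\rho^{*2}dx\le o(h)$, that is,
\[
\tau'(R)\int_0^R\partial_\tau U_\tau\,\rho^{*2}\,t^2dt+DR^2\rho^*(R)^2\le0\,.
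\]
By \eqref{good2}, \eqref{tau} and $\tau'\le0$, the left side is at least $\delta R^2\rho^*(R)^2>0$, a contradiction.
\end{proof}

\subsection{Identities on level sets}

Let $T_i=\partial_i-\frac13\sigma_i\D$ be the twistor operator. For a two-spinor $\phi\in H^1$,
\[
|T\phi|^2=|\nabla\phi|^2-\tfrac13|\D\phi|^2,\qquad \dv\re\langle\phi,\bsig\D\phi-\nabla\phi\rangle=|\D\phi|^2-|\nabla\phi|^2 .
\]
Since $\sum_i\sigma_iT_i=0$, we also have $|\bn\cdot T\phi|^2\le\frac23|T\phi|^2$ for every unit vector $\bn$. Given a solution of \eqref{sys}, define on $\{\rho>0\}$
\begin{gather*}
s=\frac{|\eta|^2}{\rho^2}\,,\quad \bj=\frac{\re\langle\varphi,\bsig\eta\rangle}{\rho^2}\,,\quad \bu_1=-\frac{3\re\langle\varphi,T\varphi\rangle}{2\rho^2}\,,\quad\bu_2=-\frac{3\re\langle\eta,T\eta\rangle}{2\rho^2}\,,\\
\bu=\bu_1+\bu_2\,,\qquad\mathbf e=s\,\bu-\bu_2\,,\qquad X=\frac{3\,(|T\varphi|^2+|T\eta|^2)}{2\rho^2}-|\bu|^2 .
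\end{gather*}
By \eqref{sys}, $\rho^2\bu_1=-\frac34\nabla|\varphi|^2-\frac12(U+1)\rho^2\bj$ and $\rho^2\bu_2=-\frac34\nabla|\eta|^2+\frac12(U-1)\rho^2\bj$. The formulas above then yield
\begin{gather}
\bw:=\bu+\bj=-\tfrac32\nabla\log\rho\,,\qquad\nabla s=\tfrac43\,\mathbf e+\tfrac23\,(U-1+2s)\,\bj\,,\label{grad}\\
\dv(\rho^2\bj)=\rho^2\,(U-1-2Us)\,,\qquad\dv(\rho^2\bu)=\rho^2\,(U^2-1-|\bu|^2-X)\,,\label{div}\\
|\bj|^2\le s(1-s)\,,\qquad X\ge0\,,\qquad|\mathbf e|^2\le s(1-s)\,X\,.\label{kato}
\end{gather}
No derivative of $U$ occurs. In particular $\Delta\rho^2\in L^p$ for all $1\le p<\infty$, so $\rho^2$ is $C^1$.

For the radial solution these fields are radial, and we denote their components by $u_0$, $w_0$, $e_0$. With $A=-f'/f$ and $B=1/r-g'/g$,
\begin{equation}\label{rad}
u_0=(1-s_0)A+s_0B\,,\qquad e_0=j_0^2\,(A-B)\,,\qquad X_0=j_0^2\,(A-B)^2 .
\end{equation}

Let $\Omega_t=\{x:t(x)<t\}$. Let $\E$ be the conditional expectation given $t(x)=t$, so that $\int_{\Omega_r}F\,dx=\int_0^r4\pi t^2\,\E F\,dt$. To a field $\mathbf v$ we associate its normalized flux $v$, written in light type:
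\[
v(t)=\frac1{4\pi t^2\rho^{*2}}\int_{\Omega_t}\dv(\rho^2\mathbf v)\,dx\,,\qquad[v]:=\frac{(t^2\rho^{*2}v)'}{t^2\rho^{*2}}=v'+\Big(\frac2t-2\ell\Big)v\,.
\]
Where $\ell>0$, put $\bz=-\ell^{-1}\nabla\log\rho$, $z=|\bz|$ and $\theta=(\E z^2)^{-1/2}$. Where $\ell=0$, put $\theta=0$. Let $d=1-\theta^2$.

Test $\dv(\rho^2\mathbf v)$ with $(\rho-\rho^*(t))_+$ and differentiate in $t$. This gives the first formula below, and the second one is the coarea formula with the isoperimetric inequality. For a.e.\ $t$ with $\ell>0$,
\begin{equation}\label{flux}
v=\E(\mathbf v\cdot\bz)\,,\qquad \E z=\frac{\Per\Omega_t}{4\pi t^2}\ge1\,.
\end{equation}
Hence, for a.e.\ $t$, we have $\theta\le1$, $\theta^2v^2\le\E|\mathbf v|^2$ and $\ell=\frac23\theta^2w$.

Now let $\psi$ be aligned, and call \emph{plateau} a maximal interval on which $\rho^*$ is constant. By \eqref{align} and the layer cake formula, $\int_{\Omega_t}V=\int_{B_t}\tilde W$ unless $t$ is interior to a plateau. Since $V\prec\tilde W$, for such $t$ we have $V\ge\tilde W(t)$ in $\Omega_t$ and $V\le\tilde W(t)$ outside. Thus $U=U_\tau\circ t$ in $\Omega_R$, away from plateaus.

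A bar will denote the deviation from the radial value: $\bar u=u-u_0$, $\bar\ell=\ell-\ell_0$, $\bar s=\E s-s_0$, and so on. Away from plateaus, \eqref{div} gives
\begin{equation}\label{ode}
[\bar u]\le u_0^2-\theta^2u^2+2u_0\bar\ell-(\E X-X_0)\,,\qquad[\jb]=-2U_\tau\,\bar s+2j_0\bar\ell\,.
\end{equation}
Expanding $s(1-s)$ around $s_0$ in \eqref{kato}, we also get
\begin{equation}\label{circle}
\E(s-s_0)^2+\theta^2j^2-j_0^2\ \le\ \gamma\,\bar s\,.
\end{equation}

Two remarks apply to the three lemmas that follow. A plateau which reaches $R$ contributes negatively to \eqref{good}, so we may decrease $R$ and assume that there is none. Each proof also bounds $\ell$ on $(0,R)\cap\{\rho^*>0\}$, which shows that $\rho^*(R)>0$.

\section{Proof of Theorem \ref{steep}}\label{S3}

\begin{lemma}\label{linear}
For linear cores, $(\tau,R)$ is good if $0<\tau R\le1$.
\end{lemma}

\begin{proof}
Here $A=B$, so $X_0=0$ and $u_0=aj_0$ with $a=3\tau+2$. On $(0,R)$ the function $\gamma$ is positive and decreasing, and
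\[
\Gamma:=4U_\tau/\gamma=4+6\tau+6\tau/\gamma\,,\qquad\bar\ell=\tfrac23\big(\theta^2(\bar u+\jb)-d\,(a+1)j_0\big)\,.
\]
If $\jb\ge0$, then \eqref{circle} gives $\gamma\bar s\ge2j_0(\theta j-j_0)\ge2j_0(\theta^2\jb-dj_0)$. By \eqref{ode}, away from plateaus,
\begin{align}
[\bar u]&\le j_0\,\theta^2a\big(\tfrac43\jb-\tfrac23\bar u\big)-d\,j_0^2\big(\tfrac13a^2+\tfrac43a\big)\,,\label{l1}\\
[\jb]&\le j_0\big(2\bar\ell-\Gamma(\theta^2\jb-dj_0)\big)\qquad\text{if }\jb\ge0\,.\label{l2}
\end{align}
Consider the positive decreasing functions $\alpha_1=4a/(3\Gamma-2a-4)$ and $\alpha_2=2/(3\Gamma-4)$, and set
\[
M_1=t^2\rho^{*2}\,(\bar u+\alpha_1\jb_+)\,,\qquad M_2=\int_0^tj_0\,\bar\ell\,r^2\rho^{*2}dr+\alpha_2\,t^2\rho^{*2}\,\jb_+\,.
\]
Where $\jb>0$, \eqref{l1} and \eqref{l2} combine into
\[
[\bar u]+\alpha_1[\jb]\le j_0\theta^2\Big(\big(\tfrac43\alpha_1-\tfrac23a\big)(\bar u+\alpha_1\jb)-\tfrac43\alpha_1^2\jb\Big)-d\,j_0^2\big(\tfrac13a^2+\tfrac23a\alpha_1\big)\,.
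\]
Where $\jb\le0$ we use \eqref{l1} alone. In both cases $M_1'\le C|M_1|$ a.e.\ away from plateaus.

Next suppose that $\bar u\le0$. Then $\bar\ell\le\frac23(\theta^2\jb-dj_0)$. Since $\frac23(1+2\alpha_2)=\alpha_2\Gamma$, \eqref{l2} gives $M_2'\le0$ where $\jb>0$. Where $\jb\le0$ we have $\bar\ell\le0$, and again $M_2'\le0$ a.e.

Finally let $(t_1,t_2)$ be a plateau and $t\in(t_1,t_2]$. On $\Omega_{t_2}\setminus\Omega_{t_1}$ we have $U\ge U_\tau(t_2)\ge0$, and $U$ is majorized by $U_\tau|_{(t_1,t_2)}$. By the Hardy--Littlewood--P\'olya inequality,
\[
\int_{\Omega_t\setminus\Omega_{t_1}}U^k\,dx\le\int_{B_t\setminus B_{t_1}}U_\tau^k\,dx\,,\qquad k=1,2\,.
\]
By \eqref{div}, Inequalities \eqref{l1} and \eqref{l2} with $\theta=0$ therefore hold after integration against $r^2dr$ over $(t_1,t)$, whatever the sign of $\jb$. Replace $\alpha_i\jb_+$ by $\alpha_i^*\jb$, where the constant $\alpha_i^*$ is $\alpha_i(t)$ if $\jb(t)>0$ and $0$ otherwise. The resulting integrands are affine in $\alpha_i^*$, and nonpositive at both ends of the interval $[0,\alpha_i(r)]$, which contains $\alpha_i^*$. Hence $M_i(t)\le M_i(t_1)$.

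Gronwall's lemma, applied to $\max_{[0,t]}M_1$, now gives $M_1\le0$. So $\bar u\le0$, and then $M_2\le0$. As $I=j_0/\tau$, this implies \eqref{good}. Also $\ell\le\frac23(u_0+\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steep}]
We may assume that $W$ is bounded. Indeed, if it is not and $V\prec W$, then $(1-1/n)\min(V,n)\prec\min(W,K)$ for $K$ large, and \eqref{H} passes to the limit $n\to\infty$. We may also assume that $m\not\equiv0$, for otherwise $\lambda+V\le1$.

Let $\delta>0$ be small and $U=\lambda-\delta+W$. Then $P(m):=(1+m^2)(U[m]-U)\ge\delta$. Choose a smooth nonincreasing cutoff $\chi$ with compact support, such that $\chi=1$ where $W\ge\delta/2$, $\chi(0)=1$ and $|\chi'|\le\delta/2$. Since $\chi^2\le\chi$,
\[
P(\chi m)\ge\chi P(m)+(1-\chi)(1-U)+\chi'm\ge0\,.
\]
Apply Proposition~\ref{sweep} and Lemma~\ref{linear} to $\tau=\chi m/r$, up to its first zero, with $\lambda-2\delta$ in place of $\lambda$. Then let $\delta\to0$.
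\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

For a general profile, and already for a square well, $m/r$ is not monotone. We use flat cores, for which $\tau$ will always decrease. The price is that $X_0>0$, so $X$ can no longer be dropped from \eqref{ode}. We bound it from below in two different ways.

In a flat core $\psi$ is real analytic. Hence $\nabla\rho\ne0$ a.e.\ in $\Omega_R$, and $\ell>0$ a.e.\ on $(0,R)$. We write $k^2=U_\tau^2-1$.

\subsection{Shallow cores}

The estimate in this regime has to be uniform in the radius, which may be arbitrarily large.

\begin{lemma}\label{shallow}
There is $\eps>0$ such that, for flat cores, $(\tau,R)$ is good if $0<\tau\le\eps$ and $m_\tau(R)^2\le\eps$.
\end{lemma}

\begin{proof}
We show that $\ell\le\ell_0$. Constants denoted by $C$ are universal.

\medskip\noindent\emph{Step 1: a weighted flux.}
Along the radial solution $s_0$ increases from $0$ to $1$, so we may define a function $b$ by $b(s_0)=(A-B)/\ell_0$. By Appendix A, $b$ is positive and increasing, and $|(s\partial_s)^ib|\le C$ on $(0,4\eps]$ for $i\le2$.

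Define $a\in C^1[0,1]$ by $a(0)=1$ and $a'/a=b$ on $[0,4\eps]$, and continue $\sqrt a$ as an affine function of $\sqrt s$. Then $\sqrt a$ is a convex increasing function of $\sqrt s$, and
\begin{equation}\label{abounds}
0\le a-1\le C\sqrt\eps\,,\qquad0\le a'\le C\min(1,\sqrt{\eps/s}\,)\,.
\end{equation}
The flux of $a(s)\bw$ is $p=\frac32\,\ell\,\E(az^2)$. We use \eqref{grad}--\eqref{kato} and maximize over $\mathbf e$. For $\alpha=\pm\frac12$ this gives $t^{-2}\big(t^2(p+\alpha j)\big)'\le H$, where
\begin{align*}
H={}&2\ell\,(p+\alpha j)+\alpha\,(\tau-2U_\tau\E s)+\E\Big(a\,\big(k^2+\tau-2U_\tau s-|\bw-\bj|^2\big)\Big)\\
&+\E\Big(\tfrac23\,a'\,(\tau+2s)\,\bw\cdot\bj+\tfrac49\,\frac{a'^2}a\,s(1-s)\,|\bw|^2\Big)\,.
\end{align*}
The maximum is attained at $\mathbf e=\frac23(a'/a)s(1-s)\bw$. By \eqref{rad} and the choice of $b$, there is equality for the radial solution. We call $H_{\rm rad}$ the corresponding value of $H$.

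Fix $t$. Regard $H$ as a function of a real number $p$ and of the law of $(\bz,\bj,s)$, through $\ell=\frac23p/\E(az^2)$ and $\bw=\frac32\ell\bz$. We claim that
\begin{equation}\label{claim}
\bar p+\alpha\jb=0\quad\text{and}\quad\alpha\jb\ge0\qquad\Longrightarrow\qquad H\le H_{\rm rad}\,.
\end{equation}

\medskip\noindent\emph{Step 2: proof of \eqref{claim}.}
Put $\bxi=\bj/j_0$, $y=\jb/j_0$ and $L=3\ell/(2j_0)$. Define $\varsigma\ge0$ by $\gamma(s-s_0)=j_0^2(\varsigma^2-1)$. Then $|\bxi|\le\varsigma$ and $\E(\bxi\cdot\bz)=1+y$. By Appendix A, $p_0/j_0=3+O(\eps)$. Up to an additive function of $t$, $H/j_0^2$ is equal to
\begin{multline*}
\mathcal H=\tfrac43\big(3+\alpha+O(\eps)\big)L-\E|L\bz-\bxi|^2-2(1+\alpha)\,\E\varsigma^2\\
+\E\big(g_1+g_2\varsigma^2+g_3|\bxi|^2+g_4L\,\bxi\cdot\bz+g_5L^2z^2\big)\,,\qquad L=\frac{3+O(\eps)-\alpha y}{\E\big((1+g_0)z^2\big)}\,.
\end{multline*}
The terms $O(\eps)$ depend only on $t$. The $g_i$ are functions of $\varsigma$ and $t$, and by \eqref{abounds} and the bounds on $b$,
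\[
\|g_i\|:=\sup|g_i|+\|g_i\|_{C^2[1/2,3/2]}\le C\sqrt\eps\,.
\]
Let $\widehat{\mathcal H}$ and $\widehat L=\theta^2(3-\alpha y)$ be obtained by deleting the $g_i$ and the terms $O(\eps)$. Set
\[
\mathcal R=d+\theta^2(|y|+y^2)+\big(\E\varsigma^2-\theta^2(1+y)^2\big)\,,
\]
which is a sum of three nonnegative terms. By the Cauchy--Schwarz inequality, $\E|\widehat L\bz-\bxi|^2\ge\theta^2(2-(1+\alpha)y)^2$. Since $\alpha y=|y|/2$,
\[
\widehat{\mathcal H}\le\theta^2(3+\alpha)\big(2-\tfrac43\alpha y-(1+\alpha)y^2\big)-2(1+\alpha)\big(\E\varsigma^2-\theta^2(1+y)^2\big)\le2(3+\alpha)-\mathcal R\,.
\]
The radial value of $\widehat{\mathcal H}$ is $2(3+\alpha)$. So it suffices to show that $\mathcal H-\widehat{\mathcal H}$ differs from its radial value by at most $C\sqrt\eps\,\mathcal R$.

If $\mathcal R\ge\frac12$, this follows from
\[
|L-\widehat L|\le C\sqrt\eps\,\theta^2(1+|y|)\,,\qquad1+\theta^2y^2+\E\varsigma^2\le C\mathcal R\,.
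\]
If $\mathcal R\le\frac12$, then $y$, $\E z^2-1$ and $\E\varsigma^2-1$ are $O(\mathcal R)$. Since $\E z\ge1$, so is the mean of
\[
\Lambda=(z-1)^2+|\bxi-\bz|^2+\varsigma^2-|\bxi|^2\ \ge\ (z-1)^2+(\varsigma-z)^2 .
\]
Consequently $\E(z-1)$ and $\E(\varsigma-1)$ are $O(\mathcal R)$. Let $\Psi$ be one of $1$, $\varsigma^2$, $|\bxi|^2$, $\bxi\cdot\bz$, $z^2$. By Taylor's formula, $g(\varsigma)\Psi-g(1)$ is a linear form in $(z-1,\varsigma-1)$ of size $O(\|g\|)$, plus $O(\|g\|\Lambda)$. Thus
\[
|\E(g\Psi)-g(1)|\le C\,\|g\|\,\mathcal R\,.
\]
Applied first to $L-\widehat L$ and then to each term of $\mathcal H-\widehat{\mathcal H}$, this gives the required bound. So \eqref{claim} holds for small $\eps$.

\medskip\noindent\emph{Step 3: conclusion.}
Let $N=t^2(\bar p+\frac12|\jb|)$, and at each $t$ give $\alpha$ the sign of $\jb$. Replacing $p$ by $p-N/t^2$ puts us in the situation of \eqref{claim}. Now $H$ is a quadratic polynomial in $p$ with coefficients bounded by $C(1+|j|)$, and $p$, $j$ are locally bounded. Hence $N'\le K(t)|N|$ with $K$ locally bounded. Since $N(0)=0$, we get $p\le p_0-\frac12|\jb|$.

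As functions of $\sqrt s$, $\sqrt a$ is convex and $\sqrt{s(1-s)}$ is concave. Comparing their tangents at $s_0$ gives
\[
\sqrt{a(s)/a(s_0)}\ \ge\ 1+\kappa\,(|\bj|-j_0)\,,\qquad\kappa=b(s_0)\,j_0/\gamma=O(\sqrt\eps)\,.
\]
By \eqref{flux}, $\E(az^2)\ge\big(\E(\sqrt a\,z)\big)^2\ge a(s_0)(1-2\kappa|\jb|)$. For small $\eps$ we have $4\kappa p_0\le1$. Therefore $p\le p_0\,\E(az^2)/a(s_0)$, which means $\ell\le\ell_0$.
\end{proof}

\subsection{Small cores}

In a deep and small core the mass plays almost no role, and the previous argument does not apply. We bound $X$ instead by a Rellich--Pohozaev identity on each level set.

\begin{lemma}\label{small}
For every $\tau_1>0$ there is $\delta_1>0$ such that, for flat cores, $(\tau,R)$ is good if $\tau\ge\tau_1$ and $\tau R\le\delta_1$.
\end{lemma}

\begin{proof}
Constants may depend on $\tau_1$. Rescale so that the radius is $1$. The mass becomes $\mu=R$ and the potential becomes $\delta=(1+\tau)R$, with $\mu\le(1-c)\delta$ and $\delta$ small. Now $\bw=\bu+\mu\bj$, and
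\[
[j]=\delta-\mu-2\delta\,\E s\,,\qquad[u]\le\delta^2-\mu^2\,,\qquad t^{-2}(t^2w)'\le2\delta^2+\tfrac43w^2\,.
\]
It follows that $0\le w\le\delta^2t$, $\ell\le\delta^2t$ and $|j|\le C\delta t$. We normalize $\rho^*(1)=1$, so that $1\le\rho^*\le2$. The radial solution satisfies $w_0\ge c\,\delta^2t$ and $\Xi_0:=\sqrt{X_0}\le C\delta^3t^2$.

Set $e=\E(\sqrt X-\Xi_0)^2$ and $\cE=\cE_1+\cE_2$, where
\[
\cE_1(t)=\int_0^t\big(r^3|\bar\ell|+\delta^2r^4d\big)dr\,,\qquad\cE_2(t)=\int_0^tr^2\big(\mu\delta\,|\bar s|+e\big)dr\,.
\]
From \eqref{ode} and \eqref{circle},
\begin{equation}\label{jbound}
\mu\,t^2|\jb|\le C\cE\,,\qquad\E(s-s_0)^2\le\gamma\bar s+C\big(\delta^2t^2d+\delta t\,|\jb|\big)\,.
\end{equation}
The main point is the estimate
\begin{equation}\label{Xbound}
t^2(\E X-X_0)\ \ge\ \tfrac12t^2e-C\delta^2(\cE+\cE')\qquad\text{for a.e. }t\,.
\end{equation}
If $d\ge\frac12$, it follows from $e\le\E X+X_0$. In Steps 1 and 2 we assume that $d\le\frac12$.

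\medskip\noindent\emph{Step 1: the stress tensor.}
Let $\Psi=(\varphi,\eta)$ and $E_i\Psi=(-\sigma_i\eta,\sigma_i\varphi)$. The $E_i$ are skew-adjoint and anticommute, and $E_i^2=-1$. In the core, $\re\langle E_i\Psi,\partial_l\Psi\rangle$ is divergence free in the index $i$ by the Dirac equation. It is divergence free in $l$ because $\Delta\Psi$ is a real multiple of $\Psi$. Its symmetric part is the divergence free tensor
\[
\tfrac13\rho^2(\delta-\mu+2\mu s)\,{\rm Id}+\rho^2S\,,
\]
where $\rho^2S$ is the symmetric part of $\re\langle E_i\Psi,T_l\Psi\rangle$ and is traceless.

Let $M$ be symmetric and traceless, and let $\bn$ be a unit vector. The triples $(\sum_iM_{il}E_i\Psi)_l$ and $(n_l\Psi+\frac13E_l(\bn\cdot E)\Psi)_l$ are orthogonal for the real scalar product, with squared norms $|M|^2\rho^2$ and $\frac23\rho^2$. Their products with $T\Psi$ are $\rho^2M\!:\!S$ and $-\frac23\rho^2\bn\cdot\bu$. Bessel's inequality gives $X\ge\frac32|S|^2$. Hence the operator norm of $S$ is at most $\frac23\sqrt X$. For the radial solution, $S=\Xi_0\,(x\otimes x/r^2-\frac13{\rm Id})$.

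\medskip\noindent\emph{Step 2: proof of \eqref{Xbound}.}
By \eqref{flux}, $\E z-1\le Cd$ and $\E(z-1)^2\le Cd$. Choose the origin as in Appendix B for the set $\Omega_t$, and let $\by=x/\max(t,|x|/2)$. The set $\{z<\frac12\}$ has probability $O(d)$, so Appendix B gives
\[
|\Omega_t\setminus B_{2t}|\le Ct^3d\,,\qquad\E|\by-\bz|^2\le Cd\,.
\]
Moreover $\E(\by\cdot\bz)=(4\pi t^2)^{-1}\int_{\Omega_t}\dv\by=1+O(d)$. So both $\by\cdot\bz-1$ and $|\by|z-1$ have mean $O(d)$ and mean square $O(d)$.

Let $\Xi=\frac32\,\E(\by\cdot S\bz)$. By Step 1,
\[
\Xi\le\E(\sqrt X\,|\by|\,z)\le\E\sqrt X+C\sqrt{e\,d}+C\,\Xi_0\,d\,.
\]
Since $\E X-X_0=e+2\Xi_0(\E\sqrt X-\Xi_0)$, we obtain
\begin{equation}\label{Xi}
\E X-X_0\ge\tfrac12e-2\Xi_0|\Xi-\Xi_0|-CX_0\,d\,.
\end{equation}
Put $\Pi=\rho^2(\delta-\mu+2\mu s)-(\delta-\mu)\rho^*(t)^2$. The divergence theorem for the field $(\frac13\Pi\,{\rm Id}+\rho^2S)\by$ gives
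\[
\frac{8\pi}3\,t^3\rho^{*2}\,\big(\Xi+\mu\,\E(s\,\by\cdot\bz)\big)=\int_{\Omega_t}\Pi\,dx+O\Big(\int_{\Omega_t\setminus B_{2t}}(\delta+\sqrt X)\,dx\Big)\,.
\]
The radial solution satisfies the same identity with no error. We compare the two, term by term.
\begin{itemize}
\item The error is at most $C\big(\delta t^3d+(t^3d\,\cE)^{1/2}\big)\le C(\delta t^3d+\cE/\delta)$.
\item The quotient $\rho^*(r)^2/\rho^*(t)^2$ deviates from its radial value by at most $C\int_r^t|\bar\ell|$. So $\rho^*(t)^{-2}\int_{\Omega_t}\Pi$ deviates by at most $C\int_0^t(\delta r^3|\bar\ell|+\mu r^2|\bar s|)\,dr\le C\cE/\delta$.
\item We have $|\E(s\,\by\cdot\bz)-s_0|\le|\bar s|+\E(s-s_0)^2+Cd$, and \eqref{jbound} applies.
\end{itemize}
Altogether $|\Xi-\Xi_0|\le C\big(\delta^{-1}t^{-3}\cE+\delta d+\mu|\bar s|\big)$. Together with \eqref{Xi} and $\Xi_0\le C\delta^3t^2$, this proves \eqref{Xbound}.

\medskip\noindent\emph{Step 3: conclusion.}
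Since $\bar w=\frac32\bar\ell+d\,w$, \eqref{ode} gives
\[
[\bar w]\le-2\mu\delta\,\bar s-(\E X-X_0)+C\delta^2t\,\big(|\bar\ell|+\delta^2t\,d+\mu|\jb|\big)\,.
\]
By \eqref{jbound}, the negative part of $\bar s$ satisfies $\mu\delta t^2\bar s_-\le C\delta^2(\cE+\cE')$. With \eqref{Xbound} we find
\[
(t^2\rho^{*2}\bar w)'\le-\tfrac12\cE_2'+C\delta^2(\cE+\cE')\,.
\]
For small $\delta$, integration yields $t^2\bar w\le C\delta^2\cE_1(1)$. Since $\frac32\bar\ell=\theta^2\bar w-d\,w_0$, we get $\bar\ell+c\,\delta^2t\,d\le C\delta^2t^{-2}\cE_1(1)$. As $|\bar\ell|=2\bar\ell_+-\bar\ell$, this implies
\[
|\bar\ell|+c\,\delta^2t\,d\ \le\ C\delta^2t^{-2}\cE_1(1)-2\bar\ell\,.
\]
By \eqref{I}, the weight $It^2\rho^{*2}$ is comparable to $t^3$, after multiplication by a constant. Integrating against it, we obtain $2\int_0^1It^2\rho^{*2}\bar\ell\,dt\le(C\delta^2-c)\,\cE_1(1)\le0$.
\end{proof}

\subsection{End of the proof}

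As in Section~\ref{S3} we may assume that $W$ is bounded, since truncation does not decrease $\lambda_1(W)$. The radial case of Theorem~\ref{known} gives $\lambda_1(W)\ge1-2\eps_0$. Fix $1-3\eps_0<\lambda<\lambda'<\lambda_1(W)$ and let $U=\lambda'+W$. If $U(0^+)\le1$, then $\lambda+V\le1$ and \eqref{H} is trivial. Otherwise let $(f,g)$ be the radial solution for $U$ with $f(0)=1$, $g(0)=0$.

Since $\lambda'<\lambda_1(W)$, the difference of the two sides of \eqref{H} for $(\lambda',W)$ is at least $c\,\|\varphi\|_2^2$. So $f$ cannot vanish, for cutting it at its first zero would give equality. The function $g$ is positive near $0$. If it stayed positive, $(r^2g)'=r^2(U-1)f$ would show that the decreasing function $f$ is in $L^1(\R^3)$. Smooth cutoffs of $f$ would then give equality in the limit. Hence $m=g/f$ has a first zero $R_1>0$.

Next, $m\le5\sqrt{\eps_0}$ if $\eps_0$ is small. Indeed,
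\[
m'=(U-1)(1+m^2)+2m^2-2m/r\,.
\]
For $r\le1/(2\sqrt{\eps_0})$ the right side is negative at $m=\sqrt{\eps_0}$. For larger $r$ it is at least $\frac2{25}m^2$ once $m\ge5\sqrt{\eps_0}$, and this would force $f$ to vanish.

For $r\le R_1$, define $\tau(r)\ge0$ by $m_{\tau(r)}(r)=m(r)$, using flat cores. As $U$ is nonincreasing, comparison in the above equation gives $1+\tau(r)\ge U(r)$. The identity in \eqref{tau} reads $I\tau'=U-1-\tau$, so $\tau$ is nonincreasing.

Let $\eps$ be given by Lemma~\ref{shallow}, and $\delta_1$ by Lemma~\ref{small} with $\tau_1=\eps$. Choose $\eps_0$ so that $25\eps_0\le\eps$ and $15\sqrt{\eps_0}\le\delta_1$. Since $\tau R\le3m_\tau(R)$, every pair $(\tau(R),R)$ with $R<R_1$ is good by one of the two lemmas. Proposition~\ref{sweep} gives \eqref{H} for all $V\prec W$. We conclude by letting $\lambda\to\lambda_1(W)$.\qed

\section*{Appendix A: Properties of flat cores}

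Here $f=\sin(kr)/(kr)$ with $kr<\pi$, and $A=(2+\tau)\,m_\tau$. In terms of Bessel functions, $A=kJ_{3/2}(kr)/J_{1/2}(kr)$ and $B=kJ_{5/2}(kr)/J_{3/2}(kr)$. Both are positive with positive derivative, by their partial fraction expansions, and
\[
A'=k^2+A^2-2A/r\,,\qquad B'=k^2+B^2-4B/r\,,\qquad k^2/A+B=3/r\,.
\]
So $q=B/A$ satisfies
\[
rq'=3-5q-2rB\,(1-q)\,,\qquad q=\tfrac35-\tfrac4{175}k^2r^2+O(k^4r^4)\,.
\]
At a first positive zero of $q'$ we would have $(rq')'=-2(rB)'(1-q)<0$, which is impossible. Hence $q$ decreases from $\frac35$ to $0$. By \eqref{rad},
\[
b(s_0)=\frac{A-B}{\ell_0}=\frac32\;\frac{1-q}{(1-s_0)\frac{3+\tau}{2+\tau}+s_0\,q}\,,
\]
which is positive and increasing.

The quotient $q$ is a fixed function of $A/k$, smooth on $[0,\infty)$ and smooth in $k/A$ near $k/A=0$. So its derivatives with respect to $\log A$ are bounded. Since $A=(2+\tau)\sqrt{s_0/(1-s_0)}$, this gives $|(s\partial_s)^ib|\le C$ for $s\le\frac12$ and $i\le2$.

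Finally $3m_\tau/r=\tau+m_\tau B$. Thus $\tau r\le3m_\tau$, and $w_0/j_0=3+3m_\tau/r=3+O(\eps)$ under the assumptions of Lemma~\ref{shallow}.

\section*{Appendix B: Sets of small isoperimetric deficit}

Let $\Omega\subset\R^3$ have finite perimeter and outer normal $\bn$, with $|\Omega|=|B_t|$. Let $D=\Per\Omega/(4\pi t^2)-1$. Fusco and Julin \cite[Theorem 1.1]{FJ} proved that, for a suitable choice of the origin and a universal constant $C$,
\[
\int_{\partial^*\Omega}\Big(1-\bn\cdot\frac x{|x|}\Big)\le Ct^2D\,.
\]
With $\by=x/\max(t,|x|/2)$, we deduce that
\[
|\Omega\setminus B_{2t}|\le Ct^3D\,,\qquad\int_{\partial^*\Omega}|\by-\bn|^2\le Ct^2D\,.
\]
Take $t=1$. By the divergence theorem, the integral of Fusco and Julin equals
\[
4\pi D+2\int_{\Omega\triangle B_1}\big|1-|x|^{-1}\big|\,dx\,,
\]
which gives the first bound. The function $\zeta=(|\by|-1)^2$ is at most $1$ and vanishes on $\partial B_1$, and $|\dv(\zeta x/|x|)|\le C\,\big|1-|x|^{-1}\big|$. Therefore
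\[
\int_{\partial^*\Omega}\zeta\ \le\ \int_{\partial^*\Omega}\Big(1-\bn\cdot\frac x{|x|}\Big)+\int(1_\Omega-1_{B_1})\,\dv\Big(\zeta\frac x{|x|}\Big)dx\ \le\ CD\,,
\]
and the second bound follows.

\end{document}
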